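\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{theoL}{Theorem}
\renewcommand{\thetheoL}{\Alph{theoL}}
\newtheorem*{ThmG}{Gromov--Ruh Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{The Maximum Principle and $L^{n/2}$-Almost Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Wei and Ye proved that a compact manifold with $\|Rm\|_{n/2}C_S^2\leq\varepsilon_n$ is diffeomorphic to an infranil manifold. We give a short proof, in which the curvature estimate for the Ricci flow comes from two applications of the scalar maximum principle. It uses no entropy, no Sobolev inequality along the flow and no Moser iteration. It also yields the same conclusion under a purely spectral hypothesis.
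\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a smooth, compact, connected manifold of dimension $n\geq 3$ without boundary, and metrics are smooth. We write $K$ for the sectional curvature and $Rm$ for the curvature tensor. Gromov called $M$ \emph{almost flat} if $\diam^2\sup_M|K|$ can be made arbitrarily small by a choice of metric. An \emph{infranil manifold} is a quotient of a simply connected nilpotent Lie group $N$ by a freely acting discrete subgroup of $N\rtimes F$, where $F$ is a finite group of automorphisms of $N$.

\begin{ThmG}[\cite{Gro78,Ruh82}]
There is $\epsilon_n\in(0,1]$ such that $M$ is diffeomorphic to an infranil manifold whenever it carries a metric with $\diam^2\sup_M|K|\leq\epsilon_n$. Conversely, compact infranil manifolds are almost flat.
\end{ThmG}

Chen, Wei and Ye extended this theorem to the scale invariant integral norm of the curvature.

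\begin{Def}[\cite{CWY22}]
The \emph{Sobolev constant} $C_S$ of $(M,g)$ is the least number such that
\begin{equation}\label{sob}
\|u\|_{\frac{2n}{n-2}}\leq C_S\|\nabla u\|_2+\vol(M)^{-1/n}\|u\|_2\qquad\text{for all }u\in W^{1,2}(M).
\end{equation}
The manifold $M$ is \emph{$L^{n/2}$-almost flat} if the infimum of $\|Rm\|_{n/2}C_S^2$ over all metrics on $M$ is zero.
\end{Def}

\begin{theoL}[{\cite[Theorem A]{CWY22}}]\label{A}~
\begin{enumerate}[1)]
\item There is $\varepsilon_n>0$, depending only on $n$, such that $M$ is diffeomorphic to an infranil manifold if and only if some metric on $M$ satisfies
\[
\|Rm\|_{n/2}\,C_S^2\leq\varepsilon_n .
\]
\item $M$ is $L^{n/2}$-almost flat if and only if it is diffeomorphic to an infranil manifold.
\end{enumerate}
\end{theoL}

The purpose of this paper is to give a simpler proof of Theorem \ref{A}. Like \cite{CWY22}, and the earlier work \cite{DPW00} on $L^p$ bounds with $p>n/2$, we run the Ricci flow $\partial_tg=-2Ric$ until the Gromov--Ruh Theorem applies. The difference lies in the estimates. The proof in \cite{CWY22} rests on Ye's Sobolev inequality along the flow \cite{Ye21}, which comes from Perelman's entropy and heat operator estimates. It continues with a continuity argument for $\|Rm\|_{n/2}$, a gain of integrability, a Moser iteration, and Ye's diameter estimate. Related work on flows with small $\|Rm\|_{n/2}$, such as \cite{CCL22,Mar24,LL25}, also depends on the entropy; see the introduction of \cite{CM26} for an overview.

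We need none of these steps. We use \eqref{sob} only at time zero, where it gives a lower bound for the first nonzero eigenvalue $\lambda_1$ of $-\Delta$ and an inequality of the following Hardy type.

\begin{Def}
A metric on $M$ satisfies $H(\varepsilon,\Lambda)$ if
\[
\int_M|Rm|\,u^2\leq\varepsilon\int_M\big(|\nabla u|^2+\Lambda u^2\big)\qquad\text{for all }u\in W^{1,2}(M).
\]
\end{Def}

For $\Lambda>0$, the metric $g$ satisfies $H(\varepsilon,\Lambda)$ exactly when $\Lambda g$ satisfies $H(\varepsilon,1)$. Our main observation is that this condition alone controls the flow.

\begin{theoL}\label{B}
There is a constant $a=a(n)\geq n$ for which the following holds. Suppose that $g_0$ satisfies $H(\varepsilon,1)$ with $0<\varepsilon\leq\frac1{8na}$. Then the Ricci flow $g(t)$ with $g(0)=g_0$ exists on $[0,T_\varepsilon]$, where $T_\varepsilon=\frac1{8a\varepsilon}\geq n$. For $0<t\leq T_\varepsilon$ the metric $g(t)$ satisfies $H(\varepsilon,4)$, and
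\begin{align}
\sup_M|Rm_{g(t)}|&\leq 8\varepsilon\Big(1+\frac nt\Big),\label{curv}\\
1+\frac4{\lambda_1(g(t))}&\leq e^{28n\varepsilon t}\Big(1+\frac4{\lambda_1(g_0)}\Big).\label{gap}
\end{align}
\end{theoL}

Once the curvature is small, a lower bound for $\lambda_1$ bounds the diameter from above. This leads to a statement in which neither volume nor $C_S$ appears, and of which Theorem \ref{A} is a consequence.

\begin{theoL}\label{C}
There is $\delta_n>0$, depending only on $n$, such that $M$ is diffeomorphic to an infranil manifold whenever some metric $g$ on $M$ satisfies $H(\delta_n,\lambda_1(g))$.
\end{theoL}

Here is the idea behind \eqref{curv}. The condition $H(\varepsilon,1)$ can be written pointwise: there is a function $\phi$ with
\begin{equation}\label{idea}
\varepsilon^{-1}|Rm|+|\nabla\phi|^2\leq\Delta\phi+\mathrm{const}.
\end{equation}
We let $\phi$ evolve by the heat equation. Bochner's formula then supplies a good term $|\nabla^2\phi|^2\geq(\Delta\phi)^2/n$. Because of \eqref{idea}, this term dominates the quadratic term in the evolution of the curvature. As a result \eqref{idea} persists, and its left side is bounded by a multiple of $1+1/t$.

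Several ingredients have a history. The passage between a spectral inequality and a positive supersolution is classical; see \cite{FCS80}. Streets \cite{Str22} showed that Perelman's weighted scalar curvature $R+2\Delta\phi-|\nabla\phi|^2$ is a supersolution of the heat equation when $\phi$ solves the forward heat equation along the flow; see also \cite[Appendix A]{Wan25}. This is the closest precedent we know for Lemma \ref{lem_mp}, whose second step is in the spirit of Li and Yau \cite{LY86}. The variation formula for $\lambda_1$ can be found in \cite{DiC07}, and Lemma \ref{lem_diam} is a crude form of Cheng's eigenvalue comparison \cite{Che75}. Spectral and Kato-type lower curvature bounds are studied in \cite{CR18,Car26}, and in \cite{Lee23} by means of the Ricci flow. To our knowledge, the use of \eqref{idea} to control the full curvature tensor, and Theorems \ref{B} and \ref{C}, are new.

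Apart from textbook material, the proof of Theorem \ref{A} quotes the Gromov--Ruh Theorem and, for the converse implications only, Gallot's estimate of $C_S$. Both are quoted in \cite{CWY22} as well. The appendix, which is not needed for Theorems \ref{A}--\ref{C}, recovers the remaining flow estimates of \cite{CWY22}.

\section{Preliminaries}

We use the full tensor norms, so that $|K|\leq|Rm|$, $|Ric|\leq\sqrt n\,|Rm|$ and $|R|\leq n|Rm|$, where $R$ is the scalar curvature. Along a Ricci flow, write $\Box=\partial_t-\Delta_{g(t)}$. Integrals are taken with respect to the volume form $dv$ of $g(t)$, which satisfies $\partial_t\,dv=-R\,dv$.

We recall two facts due to Hamilton \cite{Ham82}; see also \cite{CLN06}. The flow from $g_0$ exists on a maximal interval $[0,T_{\max})$, and the curvature is unbounded as $t\to T_{\max}$ if $T_{\max}<\infty$. Moreover,
\[
\Box|Rm|^2\leq-2|\nabla Rm|^2+2c_0|Rm|^3
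\]
for some $c_0=c_0(n)>0$. We fix $a=c_0+n$. For $s>0$ the function $f_s=(|Rm|^2+s^2)^{1/2}$ is smooth and $|\nabla f_s|\leq|\nabla Rm|$. Since $2f_s\Box f_s=\Box|Rm|^2+2|\nabla f_s|^2$, we get
\begin{equation}\label{fs}
\Box f_s\leq c_0|Rm|\,f_s .
\end{equation}
If $\Box\phi=0$, then Bochner's formula and the variation of the Laplacian under the Ricci flow give the standard identities
\begin{equation}\label{boch}
\Box|\nabla\phi|^2=-2|\nabla^2\phi|^2,\qquad \Box\,\Delta\phi=2\langle Ric,\nabla^2\phi\rangle .
\end{equation}

The rest of this section concerns a single metric.

\begin{Thm}[\cite{Gal88}]\label{gallot}
If $\diam^2Ric\geq-\kappa$ with $\kappa\geq0$, then $C_S\leq c(n,\kappa)\diam\cdot\vol^{-1/n}$.
\end{Thm}

\begin{Lem}\label{lem_sob}
Set $\eta=\|Rm\|_{n/2}C_S^2$ and $\Lambda=C_S^{-2}\vol(M)^{-2/n}$. Then $H(2\eta,\Lambda)$ holds and $\Lambda\leq4n^2\lambda_1$. In particular, $H(8n^2\eta,\lambda_1)$ holds.
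\end{Lem}

\begin{proof}
Squaring \eqref{sob} gives
\begin{equation}\label{sob2}
\|u\|_{\frac{2n}{n-2}}^2\leq2C_S^2\int_M\big(|\nabla u|^2+\Lambda u^2\big),
\end{equation}
and $H(2\eta,\Lambda)$ follows by H\"older's inequality. Next let $v$ be the positive part of an eigenfunction for $\lambda_1$, with the sign chosen so that $\vol\{v>0\}\leq V/2$, where $V=\vol(M)$. Then $v\not\equiv0$ and $\|\nabla v\|_2^2=\lambda_1\|v\|_2^2$. By H\"older's inequality and \eqref{sob},
\[
(2/V)^{1/n}\|v\|_2\leq\|v\|_{\frac{2n}{n-2}}\leq\big(C_S\sqrt{\lambda_1}+V^{-1/n}\big)\|v\|_2 .
\]
Hence $\sqrt{\lambda_1}\geq(2^{1/n}-1)\sqrt\Lambda\geq\sqrt\Lambda/(2n)$.
\end{proof}

\begin{Lem}\label{lem_diam}
There is $c_1=c_1(n)>0$ such that $\lambda_1\leq c_1\max\{\diam^{-2},\sup_M|Rm|\}$.
\end{Lem}

\begin{proof}
Let $r=\min\{\diam/2,(\sup_M|Rm|)^{-1/2}\}$, so that $r^2Ric\geq-(n-1)$. Choose two disjoint balls $B(x_i,r)$, $i=1,2$, and put $u_i=(r-d(x_i,\cdot))_+$. By the Bishop--Gromov inequality,
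\[
\frac{\int_M|\nabla u_i|^2}{\int_Mu_i^2}\leq\frac{4\vol B(x_i,r)}{r^2\vol B(x_i,r/2)}\leq\frac{c(n)}{r^2}.
\]
Some nonzero linear combination of $u_1$ and $u_2$ has mean zero, so $\lambda_1\leq c(n)r^{-2}$.
\end{proof}

\section{Two Estimates along the Flow}

In this section $g_0$ satisfies $H(\varepsilon,1)$ with $0<\varepsilon\leq\frac1{8na}$, and $g(t)$ is the maximal Ricci flow starting at $g_0$. All times lie in $I=[0,T_\varepsilon]\cap[0,T_{\max})$.

\subsection{The curvature}

\begin{Lem}\label{lem_mp}
For every positive $t\in I$, the estimate \eqref{curv} holds and $g(t)$ satisfies $H(\varepsilon,4)$.
\end{Lem}

\begin{proof}
Put $w=f_\varepsilon/\varepsilon=(1+\varepsilon^{-2}|Rm|^2)^{1/2}$. Then $|Rm|\leq\varepsilon w$, so by \eqref{fs} and $\varepsilon\leq1$,
\begin{equation}\label{w}
\Box w\leq c_0\varepsilon w^2,\qquad |Ric|^2\leq n\varepsilon w^2 .
\end{equation}
Since $w\leq1+\varepsilon^{-1}|Rm|$, the condition $H(\varepsilon,1)$ shows that the lowest eigenvalue of $-\Delta-w$ at time zero is at least $-2$. It has a smooth positive eigenfunction, which we write as $e^{-\phi_0}$. The eigenvalue equation then gives
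\[
w+|\nabla\phi_0|^2-\Delta\phi_0\leq2\qquad\text{at }t=0 .
\]
Let $\phi$ solve the linear equation $\Box\phi=0$ with $\phi(0)=\phi_0$, and define
\[
G=w+|\nabla\phi|^2,\qquad Q=G-\Delta\phi .
\]
By \eqref{boch} and \eqref{w},
\begin{align*}
\Box G&\leq c_0\varepsilon w^2-2|\nabla^2\phi|^2,\\
\Box Q&\leq c_0\varepsilon w^2-2|\nabla^2\phi|^2-2\langle Ric,\nabla^2\phi\rangle
\leq c_0\varepsilon w^2+|Ric|^2-|\nabla^2\phi|^2 .
\end{align*}
Now $0<w\leq G$ and $n|\nabla^2\phi|^2\geq(\Delta\phi)^2=(G-Q)^2$. So the two functions obey the same inequality:
\begin{equation}\label{key}
\max\{\Box G,\ \Box Q\}\leq a\varepsilon\,G^2-\frac1n(G-Q)^2 .
\end{equation}

\emph{Step 1: the bound for $Q$.} Since $G^2\leq2Q^2+2(G-Q)^2$ and $2a\varepsilon\leq1/n$, the inequality \eqref{key} gives $\Box Q\leq2a\varepsilon Q^2$. Initially $Q\leq2$, so the maximum principle yields
\begin{equation}\label{Q}
Q\leq\frac2{1-4a\varepsilon t}\leq4\qquad\text{on }M\times I .
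\end{equation}

\emph{Step 2: the bound for $G$.} Wherever $G\geq8$ we have $G-Q\geq G/2$ by \eqref{Q}, and \eqref{key} gives
\[
\Box G\leq\Big(a\varepsilon-\frac1{4n}\Big)G^2\leq-\frac{G^2}{8n}.
\]
The inequality $G<8+8n/t$ holds for small $t>0$. At a point where it first fails we would have $\Box G\geq-8n/t^2>-G^2/(8n)$, a contradiction. Thus it holds for all positive $t\in I$. As $|Rm|\leq\varepsilon G$, this proves \eqref{curv}.

Finally, multiply \eqref{Q} by $u^2$ and integrate by parts:
\[
\int_Mwu^2\leq\int_M\big(4u^2-2u\langle\nabla u,\nabla\phi\rangle-u^2|\nabla\phi|^2\big)\leq\int_M\big(|\nabla u|^2+4u^2\big).
\]
Since $|Rm|\leq\varepsilon w$, this gives $H(\varepsilon,4)$.
\end{proof}

\subsection{The first eigenvalue}

\begin{Lem}\label{lem_gap}
The estimate \eqref{gap} holds for every $t\in I$.
\end{Lem}

\begin{proof}
The eigenvalue $\lambda(t)=\lambda_1(g(t))$ is the minimum, over nonconstant $u$, of
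\[
\mathcal R_t(u)=\frac{\int_M|\nabla u|^2}{\int_Mu^2-(\int_Mu)^2/\vol(M)},
\]
computed with $g(t)$. As $g(t)$ is smooth in $t$, it follows that $\lambda$ is locally Lipschitz. Fix an interior time at which $\lambda$ is differentiable. Let $u$ be an eigenfunction for $\lambda$ at that time, with $\int_Mu^2=1$ and $\int_Mu=0$. With $u$ held fixed, $t\mapsto\mathcal R_t(u)$ touches $\lambda$ from above, so the two have the same derivative:
\[
\lambda'=\int_M\big(2Ric(\nabla u,\nabla u)-R|\nabla u|^2+\lambda Ru^2\big)\geq-3nX-n\lambda Y,
\]
where $X=\int_M|Rm||\nabla u|^2$ and $Y=\int_M|Rm|u^2$.

Applying $H(\varepsilon,4)$ to $u$ gives $Y\leq\varepsilon(\lambda+4)$. Bochner's formula gives
\[
\int_M|\nabla^2u|^2=\lambda^2-\int_MRic(\nabla u,\nabla u)\leq\lambda^2+nX .
\]
Applying $H(\varepsilon,4)$ to $|\nabla u|$ and using $|\nabla|\nabla u||\leq|\nabla^2u|$, we obtain $X\leq\varepsilon(\lambda^2+nX+4\lambda)$. Since $n\varepsilon\leq1/2$, this implies $X\leq2\varepsilon\lambda(\lambda+4)$. Hence $\lambda'\geq-7n\varepsilon\lambda(\lambda+4)$, that is,
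\[
\frac d{dt}\log\Big(1+\frac4\lambda\Big)\leq28n\varepsilon
\]
for almost every $t$. Integration gives \eqref{gap}.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{B}]
If $T_{\max}\leq T_\varepsilon$, then Lemma \ref{lem_mp} keeps the curvature bounded as $t\to T_{\max}$, which is impossible. So $I=[0,T_\varepsilon]$, and the assertions are those of Lemmas \ref{lem_mp} and \ref{lem_gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
With $\epsilon_n\leq1$ from the Gromov--Ruh Theorem and $c_1$ from Lemma \ref{lem_diam}, set
\[
\delta_n=\min\Big\{\frac1{8na},\ \frac{\epsilon_n}{50(n+1)c_1}\Big\}.
\]
Rescale $g$ so that $\lambda_1(g)=1$, and apply Theorem \ref{B} with $\varepsilon=\delta_n$. Since $28n\delta_n\leq7/6<\log4$, the metric $g(1)$ satisfies
\[
\sup_M|Rm|\leq8(n+1)\delta_n<\frac{\epsilon_n}{5c_1}\leq\frac1{5c_1},\qquad \lambda_1\geq\frac4{19}>\frac15 .
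\]
Lemma \ref{lem_diam} now forces $\diam^2\leq5c_1$. Therefore $g(1)$ satisfies $\diam^2\sup_M|K|\leq\epsilon_n$, and the Gromov--Ruh Theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Set $\varepsilon_n=\delta_n/(8n^2)$. By Lemma \ref{lem_sob}, a metric with $\|Rm\|_{n/2}C_S^2\leq\varepsilon_n$ satisfies $H(\delta_n,\lambda_1)$. Theorem \ref{C} then shows that $M$ is diffeomorphic to an infranil manifold. In particular, this is so if $M$ is $L^{n/2}$-almost flat.

For the converse we argue as in \cite{CWY22}. If $M$ is diffeomorphic to an infranil manifold, then for every $\epsilon\in(0,1]$ it has a metric with $\diam^2\sup_M|K|\leq\epsilon$. For this metric $\diam^2Ric\geq-(n-1)$, so Theorem \ref{gallot} gives
\[
\|Rm\|_{n/2}C_S^2\leq\sup_M|Rm|\,\vol^{2/n}\cdot c(n,n-1)^2\,\frac{\diam^2}{\vol^{2/n}}\leq c(n)\epsilon .
\]
Thus $M$ is $L^{n/2}$-almost flat, and in particular it has a metric with $\|Rm\|_{n/2}C_S^2\leq\varepsilon_n$. This proves both parts.
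\end{proof}

Combining Theorems \ref{A} and \ref{gallot} also gives \cite[Theorem C]{CWY22}: $M$ is diffeomorphic to an infranil manifold if $\diam^2Ric\geq-\kappa$ and $\|Rm\|_{n/2}\diam^2\vol^{-2/n}\leq c(n,\kappa)^{-2}\varepsilon_n$.

\appendix
\section{Integral Estimates along the Flow}

The following proposition contains \cite[Theorem B]{CWY22}. Perelman's entropy enters only in the proof of \eqref{a3}, on which nothing else in this paper depends.

\begin{Prop}
Let $\gamma>0$, and let $C_S$, $\eta$ and $\Lambda$ be the quantities of Lemma \ref{lem_sob} for a metric $g_0$. Suppose that $\eta\leq(32a\max\{n,\gamma\})^{-1}$. Then the Ricci flow from $g_0$ exists on $[0,\gamma/\Lambda]$, and for $0<t\leq\gamma/\Lambda$ the metric $g(t)$ satisfies
\begin{align}
\sup_M|Rm|&\leq16(n+\gamma)\,\eta/t,\label{a1}\\
\|Rm\|_{n/2}&\leq2\|Rm\|_{n/2}(g_0),\label{a2}\\
\|u\|^2_{\frac{2n}{n-2}}&\leq c(n)e^{4\Lambda t/n}C_S^2\int_M\big(|\nabla u|^2+\Lambda u^2\big)\quad\text{for all }u\in W^{1,2}(M).\label{a3}
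\end{align}
\end{Prop}

\begin{proof}
If $\eta=0$, the flow is static and the claims are clear. Otherwise rescale so that $\Lambda=1$ and put $\varepsilon=2\eta$. By Lemma \ref{lem_sob}, Theorem \ref{B} applies, and $\gamma\leq T_\varepsilon/2$. This gives existence and \eqref{a1}.

Let $p=n/2$. By \eqref{fs} and $H(\varepsilon,4)$,
\[
\frac d{dt}\int_Mf_s^p\leq-\frac{4(p-1)}p\int_M|\nabla f_s^{p/2}|^2+na\int_M|Rm|f_s^p\leq4na\varepsilon\int_Mf_s^p,
\]
because $na\varepsilon\leq1\leq4(p-1)/p$. Integrating and letting $s\to0$, we find that $\|Rm\|_{n/2}$ grows by a factor of at most $e^{8a\varepsilon\gamma}\leq e^{1/2}<2$. This is \eqref{a2}.

For \eqref{a3} we follow the standard route (compare \cite{Ye15}). Let $\|u\|_2=1$ and $E=\int_M|\nabla u|^2$. At every time, $H(\varepsilon,4)$ gives $|\int_MRu^2|\leq E+1$. Perelman \cite[\S3]{Per02} proved that
\[
\mu(g,\tau)=\inf_{\|u\|_2=1}\int_M\Big(\tau\big(4|\nabla u|^2+Ru^2\big)-u^2\log u^2\Big)-\frac n2\log(4\pi\tau)-n
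\]
satisfies $\mu(g(t),\tau)\geq\mu(g_0,t+\tau)$ for $\tau>0$. At time zero, Jensen's inequality and \eqref{sob2} give, for every $\sigma>0$,
\[
\int_Mu^2\log u^2\leq\frac n2\log\big(2C_S^2(E+1)\big)\leq\sigma(E+1)-\frac n2\log\sigma+n\log C_S+c(n).
\]
Hence $\mu(g_0,\sigma)\geq-2\sigma-n\log C_S-c(n)$. At time $t$, taking $\tau=1/(E+1)$, we conclude that
\[
\int_Mu^2\log u^2\leq\frac n2\log\big(A(E+1)\big),\qquad A=c(n)e^{4t/n}C_S^2 .
\]
By \cite{BCLS95} (see also \cite[\S6.2]{BGL14}), the validity of this inequality for all $u$ with $\|u\|_2=1$ implies $\|u\|_{2n/(n-2)}^2\leq c(n)A\int_M(|\nabla u|^2+u^2)$ for all $u$. This is \eqref{a3}.
\end{proof}

\end{document}
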